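\documentclass[11pt,a4paper]{article}
\usepackage[hmargin={25mm,25mm},vmargin={25mm,25mm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert_2}
\newcommand{\abs}[1]{\left|#1\right|}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{remark}{Remark}

\begin{document}
\title{A short proof of the maximum degree bound\\ for induced subgraphs of the Kneser graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{Kneser graph} $K(n,k)$ has the $k$-element subsets of $\{1,2,\ldots,n\}$ as its vertices and the disjoint pairs as its edges; a \emph{star} consists of all the vertices containing a fixed element. We show that if $n\ge 10ks$, and $\cat F$ is a set of vertices which is at least as large as a union of $s$ stars but is not such a union, then $\cat F$ induces a subgraph of maximum degree at least
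\[
\left(\frac{s}{s+1}-7\sqrt{\frac{k}{sn}}\right)\binom{n-k}{k}\frac{\abs{\cat F}}{\binom nk}.
\]
This implies the main theorem of Chau, Ellis, Friedgut and Lifshitz \cite{CEFL}, who assumed $n\ge 10000ks^5$ and had the error term $O(\sqrt{s^3k/n})$. The proof is short and self-contained: we subtract the nearest union of $s$ stars from $\cat F$, and apply a single tail estimate to the linear part of the difference.
\end{abstract}

\section{Introduction}

Let $[n]:=\{1,2,\ldots,n\}$, and let $\binom{[n]}{k}$ be the collection of its $k$-element subsets. Joining two of these subsets whenever they are disjoint gives the \emph{Kneser graph} $K(n,k)$, which is regular of degree $\binom{n-k}{k}$. For $\cat F\subseteq\binom{[n]}k$, we denote by $\Delta(\cat F)$ the maximum degree of the subgraph that $\cat F$ induces. The \emph{star} with centre $i\in[n]$ is $\cat D_i:=\{A\in\binom{[n]}k: i\in A\}$, and by a \emph{union of $s$ stars} we mean a family
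\[
\cat U_S:=\bigcup_{i\in S}\cat D_i,\qquad S\in\binom{[n]}{s}.
\]
Such a family has $\binom nk-\binom{n-s}k$ members.

By the Erd\H{o}s--Ko--Rado theorem \cite{EKR}, if $n\ge 2k$ then every family larger than a star has $\Delta(\cat F)\ge1$. Prompted by Huang's theorem on induced subgraphs of the hypercube \cite{Huang}, Chau, Ellis, Friedgut and Lifshitz showed that far more is true when $k/n$ is small.

\begin{theorem}[\cite{CEFL}, Theorem 1.1]\label{thm:CEFL}
Let $n,k,s$ be positive integers with $n\ge10000ks^5$. If $\cat F\subseteq\binom{[n]}k$ has at least $\binom nk-\binom{n-s}k$ members and is not a union of $s$ stars, then
\[
\Delta(\cat F)\ge\left(1-O\left(\sqrt{s^3k/n}\right)\right)\frac s{s+1}\binom{n-k}k\frac{\abs{\cat F}}{\binom nk}.
\]
\end{theorem}

They also gave constructions, spread evenly over $s+1$ stars, which show that the factor $s/(s+1)$ cannot be improved \cite[Section 2]{CEFL}. Their proof of the lower bound, which is the only one we know of, determines the approximate structure of a family minimizing $\Delta(\cat F)$. A fourth-moment computation locates a star in which the family has constant density. The Expander Mixing Lemma for bipartite Kneser graphs, together with a comparison against one of the constructions, then improves this density. After $s+1$ such stars have been found, the edges between them are counted.

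The purpose of this paper is to give a direct proof, in which none of these steps is needed. It yields a somewhat stronger statement.

\begin{theorem}\label{thm:main}
Let $n,k,s$ be positive integers with $n\ge10ks$. If $\cat F\subseteq\binom{[n]}k$ has at least $\binom nk-\binom{n-s}k$ members and is not a union of $s$ stars, then
\[
\Delta(\cat F)\ge\left(\frac s{s+1}-7\sqrt{\frac k{sn}}\right)\binom{n-k}k\frac{\abs{\cat F}}{\binom nk}.
\]
\end{theorem}

Since $s/(s+1)\ge1/2$, this gives Theorem \ref{thm:CEFL} with $14\sqrt{k/(sn)}$ in place of $O(\sqrt{s^3k/n})$.

A union of $s$ stars has maximum degree at most $(s-1)\binom{n-k-1}{k-1}$, because a set has no neighbours in a star that contains it, and $\binom{n-k-1}{k-1}$ neighbours in any other star. So the following corollary says that the least possible maximum degree jumps as $\abs{\cat F}$ passes the size of a union of $s$ stars. In \cite{CEFL}, this jump was established for $n\ge10000ks^5$.

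\begin{corollary}\label{cor:jump}
If $n\ge1000ks^3$ and $\cat F$ is as in Theorem \ref{thm:main}, then
\[
\Delta(\cat F)\ge\left(s-1+\frac1{4s}\right)\binom{n-k-1}{k-1}.
\]
\end{corollary}

Before \cite{CEFL}, Frankl and Kupavskii \cite{FK} had obtained bounds of this kind for $n$ at least quadratic in $k$. Popova \cite{Popova} has recently found similar jumps in tensor powers of complete graphs. For the companion problem of minimizing the number of induced edges, see Das, Gan and Sudakov \cite{DGS}.

\subsection*{Proof strategy}

Let $\cat U$ be a union of $s$ stars that covers as much of $\cat F$ as possible. We shall find a vertex of large degree in $\cat B:=\cat F\setminus\cat U$. The number of neighbours that such a vertex has in $\cat U$ is known exactly, so it remains to understand the contribution of $w:=\one_{\cat F}-\one_{\cat U}$. As $\abs{\cat F}\ge\abs{\cat U}$, the family $\cat B$ makes up at least half of the support of $w$. For this reason $L^2$-estimates on $w$ are informative on $\cat B$, even if $\cat B$ consists of one set.

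The eigenvalues of $K(n,k)$ show that only the constant and linear parts of $w$ matter (Lemma \ref{lem:spec}). The choice of $\cat U$ ensures that no star contains more than $\abs{\cat F}/(s+1)$ members of $\cat B$ (Lemma \ref{lem:choice}), and this bounds the coefficients of the linear part from above. Finally, a linear function of small norm is rarely much larger than its largest coefficient (Lemma \ref{lem:tail}). So at some vertex of $\cat B$, the linear part costs only about a $1/(s+1)$ fraction of the degree that a random family of the same size would have.

Several ingredients come from earlier work. Separating the linear part from the higher eigenspaces, and averaging degrees over the sets outside $s$ stars, using that these are at least as numerous as the sets missing from the stars, are both ideas from \cite[Section 4]{CEFL}. Frankl and Kupavskii \cite{FK} likewise look for a vertex of large degree among the sets avoiding the popular elements, and a comparison of extra and missing sets relative to two stars appears in \cite[Section 7]{EMC}, for the Erd\H{o}s matching problem. Up to a constant factor, Lemma \ref{lem:tail} could be deduced from comparison inequalities of Hoeffding \cite[Theorem 4]{Hoeffding} and Bentkus \cite[Lemma 4.4]{Bentkus}; we prove it directly, with the test function $(y-t)_+^2$ that Bentkus uses. Our contribution is the observation that, for the right $\cat U$, this one-sided estimate applied to $w$ replaces the entire structural analysis.

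\section{Background on the spectrum of the Kneser graph}

\begin{notation}
Throughout, we assume that $n\ge10k$, and we put
\[
p:=\frac kn,\qquad q:=\frac k{n-k}=\frac p{1-p},\qquad \kappa:=\frac{k(n-k)}{n(n-1)}\ge p(1-p).
\]
Let $\mu$ be the uniform probability measure on $\binom{[n]}k$. Expectations, orthogonality and the norm $\norm f:=\EE(f^2)^{1/2}$ of real functions on $\binom{[n]}k$ all refer to $\mu$. We write $x_i:=\one_{\cat D_i}$, and $y_+:=\max\{y,0\}$. Lastly, $Tf(A)$ denotes the average of $f$ over the neighbours of $A$ in $K(n,k)$. The operator $T$ is self-adjoint, and $A$ has exactly $\binom{n-k}k\,T\one_{\cat F}(A)$ neighbours in $\cat F$.
\end{notation}

The next lemma is standard (the eigenvalues of $T$ go back to Lov\'asz \cite{Lovasz}), but its proof is brief enough to include.

\begin{lemma}[Constant, linear and higher parts]\label{lem:spec}
Every $w:\binom{[n]}k\to\RR$ is an orthogonal sum $w=\EE(w)+\ell+r$, where
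\begin{enumerate}
\item[(i)] $T\ell=-q\ell$ and $\norm{Tr}\le q^2\norm r$;
\item[(ii)] $\ell=\sum_ia_ix_i$, with $\sum_ia_i=0$, $\ \kappa a_i=\EE(wx_i)-p\,\EE(w)$ and $\norm\ell^2=\kappa\sum_ia_i^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W_j$ be the span of the monomials $x_I:=\prod_{i\in I}x_i$ with $\abs I\le j$. Then $W_0$ consists of the constants and $W_k$ of all functions. Suppose $\abs I=j\in[k]$. A random neighbour of $A$ contains $I$ with probability $0$ if $I$ meets $A$, and otherwise with probability $\theta_j:=\prod_{m=0}^{j-1}\frac{k-m}{n-k-m}\le q^j$. Hence
\[
Tx_I=\theta_j\prod_{i\in I}(1-x_i)\in(-1)^j\theta_jx_I+W_{j-1}.
\]
So $T$ preserves each $W_j$, and, being self-adjoint, it preserves $V_j:=W_j\cap W_{j-1}^\perp$. Thus $T-(-1)^j\theta_j$ maps $V_j$ into $V_j\cap W_{j-1}=\{0\}$; that is, $T$ acts on $V_j$ as the scalar $(-1)^j\theta_j$. Let $\ell$ and $r$ be the orthogonal projections of $w$ onto $V_1$ and $\bigoplus_{j\ge2}V_j$. Since $\theta_1=q<1$, we have (i).

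As $\sum_ix_i=k$, the $x_i$ span $W_1$. So we may write $\ell=\sum_ia_ix_i$, and $\EE(\ell)=0$ forces $\sum_ia_i=0$. Since $r$ is orthogonal to $x_i$,
\[
\EE(wx_i)-p\,\EE(w)=\EE(\ell x_i)=pa_i+\frac{k(k-1)}{n(n-1)}\sum_{j\ne i}a_j=\kappa a_i.
\]
Finally, $\norm\ell^2=\sum_ia_i\EE(\ell x_i)=\kappa\sum_ia_i^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{A tail estimate for linear functions}

\begin{lemma}[A linear function rarely overshoots its coefficients]\label{lem:tail}
Let $\ell=\sum_ia_ix_i$ be as in Lemma \ref{lem:spec}. If $t>0$ and $a_i\le t$ for all $i$, then
\[
\norm{(\ell-t)_+}\le\norm\ell^2/t.
\]
\end{lemma}

\begin{proof}
Put $\phi(y):=\big((y-t)_+\big)^2$. For all $y\in\RR$ and $z\le t$, we have
\begin{equation}\label{eq:step}
\phi(y+z)\le\phi(y)+2(y-t)_+z+y^2z^2/t^2.
\end{equation}
Indeed, if $y\ge t$, then the right-hand side is at least $(y-t+z)^2$. If $y<t$, then $(t-y)(t-z)\ge0$ rearranges to $y+z-t\le yz/t$, so that $\phi(y+z)\le y^2z^2/t^2$.

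Now draw the elements $i_1,\ldots,i_k$ of a uniformly random $k$-set one at a time, without replacement. Let $Z_j:=a_{i_j}$ and $Y_j:=Z_1+\cdots+Z_j$, so that $Y_0=0$ and $Y_k$ is distributed as $\ell$. Since $\sum_ia_i=0$, for $0\le j<k$ we have
\[
\EE(Z_{j+1}\mid i_1,\ldots,i_j)=-\frac{Y_j}{n-j},\qquad
\EE(Z_{j+1}^2\mid i_1,\ldots,i_j)\le v:=\frac1{n-k}\sum_ia_i^2.
\]
In particular $\EE(Y_jZ_{j+1})\le0$, so $\EE(Y_j^2)\le jv$ by induction. Likewise $\EE\big((Y_j-t)_+Z_{j+1}\big)\le0$, because $(Y_j-t)_+$ vanishes unless $Y_j>0$. Applying (\ref{eq:step}) with $y=Y_j$ and $z=Z_{j+1}$ therefore gives
\[
\EE\,\phi(Y_{j+1})\le\EE\,\phi(Y_j)+jv^2/t^2.
\]
Summing over $j$, we obtain $\EE\,\phi(Y_k)\le(kv)^2/(2t^2)$. This suffices, since $p\le1/10$ and so
\[
kv=\frac q\kappa\norm\ell^2\le\frac{\norm\ell^2}{(1-p)^2}\le\sqrt2\,\norm\ell^2.\qedhere
\]
\end{proof}

\subsection{Choosing the $s$ stars}

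\begin{lemma}[The uncovered sets have no popular element]\label{lem:choice}
Let $\cat F\subseteq\binom{[n]}k$, and choose $S\in\binom{[n]}s$ so that $\cat B:=\cat F\setminus\cat U_S$ is as small as possible. Then $\abs{\cat B\cap\cat D_i}\le\abs{\cat F}/(s+1)$ for every $i\in[n]$.
\end{lemma}

\begin{proof}
If $i\in S$, then $\cat B\cap\cat D_i$ is empty. Otherwise, put $J:=S\cup\{i\}$ and consider the $s+1$ disjoint families $\cat F_j:=\{A\in\cat F:A\cap J=\{j\}\}$, for $j\in J$. We have $\abs{\cat F\setminus\cat U_{J\setminus\{j\}}}=\abs{\cat F\setminus\cat U_J}+\abs{\cat F_j}$, so by the choice of $S$, none of them is smaller than $\cat F_i=\cat B\cap\cat D_i$.
\end{proof}

\subsection{Finding a vertex of large degree}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $S$ and $\cat B$ as in Lemma \ref{lem:choice}, and set
\[
\cat U:=\cat U_S,\qquad w:=\one_{\cat F}-\one_{\cat U},\qquad\alpha:=\mu(\cat F),\qquad\beta:=\mu(\cat B).
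\]
By hypothesis, $\abs{\cat F}\ge\abs{\cat U}$ and $\cat F\ne\cat U$. Hence
\[
0<\beta\le\alpha,\qquad\EE(w)\ge0,\qquad\norm w^2=\beta+\mu(\cat U\setminus\cat F)\le2\beta.
\]
Write $w=\EE(w)+\ell+r$ as in Lemma \ref{lem:spec}; by orthogonality, $\norm\ell^2$ and $\norm r^2$ are at most $2\beta$. Since $w\le\one_{\cat B}$, Lemma \ref{lem:choice} gives $\kappa a_i\le\EE(wx_i)\le\mu(\cat B\cap\cat D_i)\le\alpha/(s+1)$. So every coefficient $a_i$ of $\ell$ is at most
\[
t:=\frac{\alpha}{(s+1)p(1-p)}.
\]

Each $A\in\cat B$ is disjoint from $S$, and therefore
\[
T\one_{\cat U}(A)=1-\prod_{m=0}^{k-1}\left(1-\frac s{n-k-m}\right)\ge1-\prod_{m=0}^{k-1}\left(1-\frac s{n-m}\right)=\mu(\cat U).
\]
Adding $Tw=\EE(w)-q\ell+Tr$, and noting that $\mu(\cat U)+\EE(w)=\alpha$, we get
\begin{equation}\label{eq:pointwise}
T\one_{\cat F}(A)\ge\alpha-qt-h(A)\quad\text{for all }A\in\cat B,\qquad\text{where }h:=q(\ell-t)_++\abs{Tr}.
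\end{equation}
By Lemma \ref{lem:tail} and Lemma \ref{lem:spec}(i),
\[
\sqrt\beta\,\min_{A\in\cat B}h(A)\le\norm h\le\frac{2q\beta}t+q^2\sqrt{2\beta}.
\]
So some $A\in\cat B$ has $h(A)\le2q\sqrt\alpha/t+\sqrt2\,q^2$. For this $A$, substituting the value of $t$ into (\ref{eq:pointwise}) yields
\begin{equation}\label{eq:final}
\frac{T\one_{\cat F}(A)}\alpha\ge1-\frac1{(s+1)(1-p)^2}-\frac{2(s+1)p^2}{\alpha^{3/2}}-\frac{\sqrt2\,q^2}\alpha.
\end{equation}

It remains to simplify. As $sp\le1/10$, we have $(1-p)^{-2}\le1+3p$ and $q\le p/0.9$, while inclusion--exclusion gives
\begin{equation}\label{eq:alpha}
\alpha\ge\mu(\cat U)\ge sp-\binom s2p^2\ge0.9\,sp.
\end{equation}
Using also $s+1\le2s$, we see that the right-hand side of (\ref{eq:final}) is at least
\[
\frac s{s+1}-\frac{3p}s-5\sqrt{\frac ps}-\frac{2p}s\ \ge\ \frac s{s+1}-7\sqrt{\frac ps}.
\]
Since $A$ belongs to $\cat F$ and has $\binom{n-k}k\,T\one_{\cat F}(A)$ neighbours in $\cat F$, the theorem follows.
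\end{proof}

\begin{remark}
The function $w$ is negative on $\cat U\setminus\cat F$, and the coefficients $a_i$ with $i\in S$ may be well below zero. They need no separate treatment, because Lemma \ref{lem:tail} asks only for an upper bound on the coefficients.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:jump}]
We have $\binom{n-k}k=\binom{n-k-1}{k-1}/q$, and (\ref{eq:alpha}) gives
\[
\frac\alpha q\ge s\left(1-\frac{(s-1)p}2\right)(1-p)\ge s-s^2p.
\]
Since $p\le1/(1000s^3)$, the factor $\frac s{s+1}-7\sqrt{p/s}$ lies in $[0,1]$, and $7\sqrt{sp}+s^2p\le1/(4s)$. By Theorem \ref{thm:main},
\[
\frac{\Delta(\cat F)}{\binom{n-k-1}{k-1}}\ge\frac{s^2}{s+1}-7\sqrt{sp}-s^2p\ge s-1+\frac1{s+1}-\frac1{4s}\ge s-1+\frac1{4s}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bentkus}
V.~Bentkus, On Hoeffding's inequalities, \emph{Ann. Probab.} 32 (2004), 1650--1673.

\bibitem{CEFL}
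H.~T.~Chau, D.~Ellis, E.~Friedgut and N.~Lifshitz, On the maximum degree of induced subgraphs of the Kneser graph, \emph{Combinatorial Theory} 5(1) (2025), \#16. arXiv:2312.06370.

\bibitem{DGS}
S.~Das, W.~Gan and B.~Sudakov, The minimum number of disjoint pairs in set systems and related problems, \emph{Combinatorica} 36 (2016), 623--660.

\bibitem{EKR}
P.~Erd\H{o}s, C.~Ko and R.~Rado, Intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford (2)} 12 (1961), 313--320.

\bibitem{FK}
P.~Frankl and A.~Kupavskii, Maximal degrees in subgraphs of Kneser graphs, arXiv:2004.08718 (2020).

\bibitem{Hoeffding}
W.~Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{Huang}
H.~Huang, Induced subgraphs of hypercubes and a proof of the Sensitivity Conjecture, \emph{Ann. of Math.} 190 (2019), 949--955.

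\bibitem{Lovasz}
L.~Lov\'asz, On the Shannon capacity of a graph, \emph{IEEE Trans. Inform. Theory} 25 (1979), 1--7.

\bibitem{Popova}
E.~Popova, On the minimum possible maximum degree of induced subgraphs of product graphs, arXiv:2609.32903 (2026).

\bibitem{EMC}
\emph{The Erd\H{o}s Matching Conjecture for families with no three pairwise disjoint sets: all $n$ for sufficiently large $r$}, preprint, arXiv:2612.18564 (2026).

\end{thebibliography}

\end{document}
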